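\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\setlist[enumerate,1]{itemsep=0.05cm, label=\textup{(}\arabic*\textup{)}}

\title[Half-factorial class groups with arbitrary Ulm subgroups]{Half-factorial Dedekind domains whose class groups \\ have arbitrary Ulm subgroups}
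\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a torsion abelian group and $G^1=\bigcap_n nG$ its first Ulm subgroup. We show that if $G/G^1$ is a direct sum of cyclic groups, then $G$ becomes the class group of a half-factorial Dedekind domain after adding finite cyclic and quasi-cyclic summands. No condition on $G^1$ is needed. Thus every torsion group is, up to a divisible summand, the first Ulm subgroup of such a class group. We also prove a version inside the class of $p$-groups. It gives, for every prime $p$, half-factorial Dedekind domains whose class groups are $p$-groups that are not simply presented.
\end{abstract}

\maketitle

\section{Introduction}

Claborn \cite{Cla66} proved that any abelian group occurs as the class group of a Dedekind domain. Much later work asks what remains of this theorem when the domain has to satisfy further conditions; see \cite{CG24} and the references there. For example, cluster algebras that are Krull domains have free class groups \cite{GELS19}, while Pompili \cite{Pom24} realized all finitely generated abelian groups by generalized cluster algebras. One of the algebras in \cite{Pom24} has class group $\ZZ/2\ZZ$. It is therefore not factorial but \defit{half-factorial}: any two factorizations of an element into atoms have the same length. No larger group can occur in this way, because these algebras have prime divisors in all classes, and then Carlitz's argument \cite{Car60} applies.

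If some classes may be free of prime divisors, many more groups are compatible with half-factoriality. Which ones has been asked since the work of Skula \cite{Sku76} and Zaks \cite{Zak76,Zak80}; see also Michel and Steffan \cite{MS86} and Gilmer \cite[Section 5]{Gil06}. Geroldinger and G\"obel \cite{GG03} showed that every Warfield group is the class group of a half-factorial Dedekind domain, and it was conjectured that every abelian group is (see \cite[Section 1]{GZ21}). In the opposite direction, Kim \cite{Kim26} has recently found a restriction on the sets of classes that can contain the prime divisors of such a domain.

A torsion group is a Warfield group if and only if its primary components are \defit{simply presented}, that is, can be defined by relations of the forms $px=y$ and $px=0$. Reduced simply presented $p$-groups are classified by their Ulm invariants. To our knowledge, no other torsion group has been realized so far, and it is natural to expect that there is none. We show that this expectation is wrong. Write $G^1=\bigcap_{n\ge 1}nG$ for the \defit{first Ulm subgroup} of $G$. If $G$ is simply presented, then $G/G^1$ is a direct sum of cyclic groups and $G^1$ is again simply presented. Our main result, Theorem \ref{thm:realization}, removes the second condition entirely, at the price of a summand of the simplest kind:

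\begin{quote}
\emph{If $G$ is a torsion group and $G/G^1$ is a direct sum of cyclic groups, then there is a direct sum $S$ of finite cyclic and quasi-cyclic groups such that $G\oplus S$ is the class group of a half-factorial Dedekind domain.}
\end{quote}

Consequently every reduced torsion group is the first Ulm subgroup of the reduced part of such a class group (Corollary \ref{cor:ulm}). Classifying these class groups up to isomorphism is thus as hard as classifying all reduced torsion groups. In Section \ref{section:primary} we show that a similar result holds for $p$-groups alone (Theorem \ref{thm:primary}). Hence the theorem of Geroldinger and G\"obel has no converse for any prime $p$ (Corollary \ref{cor:notsp}). We do not obtain a full characterization of the class groups of half-factorial Dedekind domains; Remark \ref{rem:open} says what is left open.

The proofs rest on the Twin Lemma of Section \ref{section:twin}. It makes two generators congruent modulo a divisible subgroup, although every way of writing a combination of the two still falls apart into copies of each. In this way we can impose arbitrary relations without changing lengths of factorizations.

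\subsection*{Notations}
All groups are abelian and $p$ is a prime. We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$, and $[a,b]$ for an interval of integers. For a group $G$ we set $G[n]=\{g\in G\mid ng=0\}$ and $p^\omega G=\bigcap_k p^kG$. If $G$ is a torsion group with primary components $G_p$, then $G^1=\bigoplus_p p^\omega G_p$, and $G/p^\omega G$ is a $p$-group. A group is \defit{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. By a theorem of Kulikov, subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic. Our references are \cite{Fuc15} for abelian groups and \cite{GH06} for factorization theory.

\section{Half-factorial families}\label{section:families}

A \defit{family} in a torsion group $H$ is a set $X$ with a map $X\to H$, which we suppress in the notation. A \defit{sequence} over $X$ is an element $T=x_1\cdots x_r$ of the free commutative monoid on $X$. Its \defit{sum} and its \defit{cross number} are
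\[
\sigma(T)=\sum_{i=1}^r x_i\in H,\qquad \kk(T)=\sum_{i=1}^r\frac1{\ord(x_i)}.
\]
It is a \defit{zero-sum sequence} if $\sigma(T)=0$.

\begin{definition}
A family is \defit{half-factorial} if every zero-sum sequence over it is a product of zero-sum sequences of cross number $1$. A torsion group is \defit{realizable} if it is generated by a half-factorial family.
\end{definition}

The following theorem combines the cross number criterion of Skula and Zaks with the construction of Dedekind domains whose prime ideals lie in prescribed classes.

\begin{theorem}[{\cite[Theorems 3.4.10 and 3.7.8, Proposition 6.7.3]{GH06}}]\label{thm:criterion}
A torsion group is realizable if and only if it is isomorphic to the class group of a half-factorial Dedekind domain.
\end{theorem}

\begin{lemma}\label{lemma:coins}
Let $\ell$ be a prime, and let $c_1,\dots,c_r\le c$ be powers of $\ell$ with integer exponents. If $c_1+\dots+c_r\ge kc$ with $k\in\NN_0$, then there are $k$ disjoint subsums equal to $c$.
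\end{lemma}
\begin{proof}
Let $k\ge1$ and add the $c_i$ in decreasing order. Each partial sum and $c$ are multiples of the next term, so some partial sum equals $c$. Remove its terms and repeat.
\end{proof}

\begin{examples}\label{ex:blocks}
Let $n>1$ be a power of $p$.
\begin{enumerate}
\item Any family of elements of the form $p^{-t}+\ZZ$, $t\in\NN$, in $\QQ/\ZZ$ is half-factorial, by Lemma \ref{lemma:coins} with $c=1$.
\item The images $g_1,\dots,g_n$ of the standard basis in $(\ZZ/n\ZZ)^n/\gen{(1,\dots,1)}$ have order $n$. They form a half-factorial family, since the minimal zero-sum sequences are $g_1^n,\dots,g_n^n$ and $g_1\cdots g_n$.
\item In $\ZZ/n\ZZ\oplus\ZZ/pn\ZZ$ consider $g=(1,1)$ and $h=(0,1)$, of order $pn$, and $u=(1,p)=g+(p-1)h$, of order $n$. They form a half-factorial family. Indeed, $T=u^ig^jh^l$ is a zero-sum sequence if and only if $n\mid i+j$ and $\kk(T)=(pi+j+l)/(pn)$ is an integer. Let $T\neq u^n$ be a minimal zero-sum sequence, so that $i<n$, and let $j_0,l_0\in[0,n-1]$ be the residues of $j,l$ modulo $n$. Then $i+j_0\le n$. Hence $pi+j_0+l_0$ is a multiple of $n$ smaller than $(p+1)n$, and $\kk(u^ig^{j_0}h^{l_0})$ is a multiple of $1/p$ that is at most $1$. The rest of $T$ consists of factors $g^n$ and $h^n$, of cross number $1/p$. Adding them one at a time, we reach a zero-sum subsequence of cross number $1$, which must be $T$.
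\end{enumerate}
\end{examples}

\begin{definition}[Neutral family]
Let $Y$ be a family and $X_0$ a subfamily. A sequence \defit{reduces to $X_0$} if it is a product of sequences each of which either is a zero-sum sequence of cross number $1$, or has the same sum and the same cross number as some member of $X_0$. We call $Y$ \defit{neutral over $X_0$} if every sequence over $Y$ with sum in $\gen{X_0}$ reduces to $X_0$.
\end{definition}

\begin{lemma}\label{lemma:glue}
Let $H$ be a torsion group generated by a half-factorial family $X$. For $i\in I$, let $K_i$ be a torsion group generated by a family $Y_i$ that is neutral over a subfamily $X_i$. Let embeddings $\gen{X_i}\to H$ be given that send members of $X_i$ to members of $X$. Then the amalgamated sum $G$ of $H$ and all the $K_i$ along these embeddings is realizable.
\end{lemma}
\begin{proof}
The groups $H$ and $K_i$ embed in $G$, and $G/H=\bigoplus_iK_i/\gen{X_i}$. The disjoint union of $X$ and the $Y_i$ generates $G$. Let $T\prod_iT_i$ be a zero-sum sequence, with $T$ over $X$ and $T_i$ over $Y_i$. Then $\sigma(T_i)\in\gen{X_i}$, so $T_i$ reduces to $X_i$. Set aside the zero-sum factors of cross number $1$, and replace each other factor of $T_i$ by the corresponding member of $X$. We get a zero-sum sequence over $X$, which is a product of zero-sum sequences of cross number $1$. Undoing the replacements changes neither sums nor cross numbers.
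\end{proof}

Taking $X_i=\emptyset$, we see that direct sums of realizable groups are realizable. In particular, $\Sigma$-cyclic torsion groups and divisible torsion groups are realizable.

\subsection{Capped elements}
A member of a family can be repeated arbitrarily often in a sequence. We now introduce generators whose multiplicity is bounded, and show how to simulate them in a larger group.

\begin{definition}[Capped element]
Let $X$ be a family in a torsion group $H$. A \defit{capped element} is an element $v\in H$ together with a power $m\ge1$ of $p$, its \defit{cap}, and a non-empty sequence $F$ over $X$ with $\sigma(F)=mv$. We define $\kk(v)=\kk(F)/m$, regardless of the order of $v$. If $V$ is a family of capped elements, we extend $\sigma$ and $\kk$ additively to sequences over $X\sqcup V$. Such a sequence is \defit{admissible} if the multiplicity of each $v\in V$ is smaller than its cap.
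\end{definition}

\begin{proposition}\label{prop:capped}
Let $X$ be a non-empty countable family in a torsion group $H$, whose members have orders divisible by $p$. Let $X_0\subseteq X$, and let $V$ be a countable family of capped elements. Suppose that
\begin{enumerate}
\item $X\sqcup V'$ generates $H$ for every cofinite $V'\subseteq V$, and
\item every admissible sequence with sum in $\gen{X_0}$ reduces to $X_0$.
\end{enumerate}
Then there is a countable torsion group $K$ such that $p^\omega K=H$, the quotient $K/H$ is $\Sigma$-cyclic, and $K$ is generated by a family $Y\supseteq X$ that is neutral over $X_0$.
\end{proposition}
\begin{proof}
Add to $V$ countably infinitely many copies of each $x\in X$, with cap $1$ and $F=x$. This creates no new admissible sequences, and now every cofinite subfamily of $V$ generates $H$. Write $V=\{v_1,v_2,\dots\}$, with caps $m_j$ and sequences $F_j=f_{j,1}\cdots f_{j,r_j}$.

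Let $\Lambda_j\subseteq\ZZ^{r_j}$ be generated by the vectors $p^jm_je_i$ and by $p^j(e_1+\dots+e_{r_j})$, where $(e_i)$ is the standard basis. The only defining relation among these generators says that $m_j$ times the last one is the sum of the others. As $m_jv_j=\sigma(F_j)$, there is a homomorphism $\Lambda_j\to H$ sending them to the $f_{j,i}$ and to $v_j$, respectively. Let $K$ be the pushout of $\bigoplus_j\Lambda_j\to H$ and $\bigoplus_j\Lambda_j\subseteq\bigoplus_j\ZZ^{r_j}$. Then $H\subseteq K$, and $K/H=\bigoplus_j\ZZ^{r_j}/\Lambda_j$ is a direct sum of finite $p$-groups. The images $y_{j,i}$ of the basis vectors satisfy
\[
p^jm_j\,y_{j,i}=f_{j,i},\qquad p^j(y_{j,1}+\dots+y_{j,r_j})=v_j .
\]
Thus $v_j\in p^jK$ for all $j$, whence $H\subseteq p^\omega K$. Equality holds because $p^\omega(K/H)=0$. Since $p$ divides $\ord(f_{j,i})$, we have $\ord(y_{j,i})=p^jm_j\ord(f_{j,i})$.

Let $Y$ consist of $X$ and all the $y_{j,i}$, and let $T$ be a sequence over $Y$ with sum in $\gen{X_0}$. For each $j$, the multiplicities of the $y_{j,i}$ in $T$ form a vector of $\Lambda_j$. So they are equal to $p^j(t+m_jc_i)$, with $t\in[0,m_j-1]$ and $c_i\in\NN_0$. This part of $T$ is the product of $t$ sequences $(y_{j,1}\cdots y_{j,r_j})^{p^j}$ and of sequences $y_{j,i}^{p^jm_j}$. The former have the sum and the cross number of $v_j$, and the latter those of $f_{j,i}$. Replacing them by $v_j$ and $f_{j,i}$ turns $T$ into an admissible sequence. That sequence reduces to $X_0$, and therefore so does $T$.
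\end{proof}

\section{Twin Lemma}\label{section:twin}

This section constructs the groups that we glue in to identify two generators modulo a divisible subgroup.

\begin{definition}[Twin]\label{def:twin}
Let $n>1$ be a power of $p$ and $s\in\NN_0$. A \defit{twin of order $n$ and depth $s$} is a countable torsion group $K$ with a generating family $Y$ and members $a,b\in Y$ such that:
\begin{enumerate}
\item $a$ and $b$ are independent elements of order $n$, and $Y$ is neutral over $\{a,b\}$;
\item $K/p^\omega K$ is $\Sigma$-cyclic;
\item $p^\omega K=\gen{c}\oplus E\oplus D$, where $\ord(c)=n^{s+1}$, $E$ is a finite $p$-group, $D$ is divisible, and $a\equiv b\equiv n^sc \pmod D$.
\end{enumerate}
The twin is \defit{exact} if $s=0$ and $E=0$.
\end{definition}

\begin{lemma}[Twin Lemma]\label{lemma:twin}
For every power $n>1$ of $p$ there is an exact twin of order $n$.
\end{lemma}

We first set up the construction. Fix a prime $q\ne p$ and a power $Q>n$ of $q$. In $\QQ^Q$, with standard basis $e_1,\dots,e_Q$, put
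\begin{gather*}
u=\frac{e_1+\dots+e_Q}{Q},\qquad z=e_Q-e_1,\\
P_0=\ZZ^Q+\ZZ u,\qquad P=\ZZ[1/q]^Q+\ZZ[1/p]\,z .
\end{gather*}
Let $a,b$ be a basis of $(\ZZ/n\ZZ)^2$. Since $Qb=na+(Q-n)b$, there is a homomorphism $\pi\colon P_0\to(\ZZ/n\ZZ)^2$ with
\[
\pi(e_i)=a\ \ (i\le n),\qquad \pi(e_i)=b\ \ (i>n),\qquad \pi(u)=b .
\]
Set $H=P/\ker\pi$. This is a torsion group containing $\gen{a,b}=P_0/\ker\pi$.

We specify our generators by representatives in $P$, which we call their \defit{positions}. The position of a sequence is the sum of the positions of its terms. The family $X$ consists of $a$ with position $e_1$, of $b$ with position $u$, and of the \defit{coins}, with positions $q^{-t}e_i$ for $i\in[1,Q]$ and $q^t\ge Q$. Since $\ZZ[1/q]$ is dense in $\mathbb{R}$, we can choose for each $j\in\NN$ a vector
\begin{equation}\label{eq:vj}
v_j\in p^{-j}z+\ZZ[1/q]^Q\quad\text{with}\quad 0<(p^jv_j)_i<\frac{1}{2^jQ}\quad\text{for all } i\in[1,Q].
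\end{equation}
Then $p^jv_j$ is the position of a non-empty sequence of coins. This makes $v_j$ a capped element with cap $p^j$. The following example shows the mechanism of the proof.

\begin{example}
Let $p=n=2$ and $q=Q=3$. We may take
\[
v_1=\left(\tfrac1{54},\tfrac1{27},\tfrac1{54}\right),\qquad v_2=\left(\tfrac1{108},\tfrac1{81},\tfrac1{324}\right).
\]
The admissible sequence $v_1v_2^2$ has position $(\frac1{27},\frac5{81},\frac2{81})$. None of its proper non-empty subsequences has position in $\ZZ[1/3]^3$, so its three terms cannot be separated. Complete it by coins to a sequence with position $e_1+u=(\frac43,\frac13,\frac13)$, and hence with sum $a+b$. The coins on the first axis add up to $\frac{35}{27}e_1$. So some of them add up to $e_1$, and all the remaining terms together have position $u$.
\end{example}

\begin{proof}[Proof of Lemma \ref{lemma:twin}]
Write $|\xi|$ for the sum of the coordinates of $\xi\in P$. Since $P_0\cap\QQ e_i=\ZZ e_i$, the coin $q^{-t}e_i$ has order $nq^t$. It follows that every sequence over $X\sqcup\{v_j\mid j\in\NN\}$ with position $\xi$ has cross number $|\xi|/n$. The coins generate $\ZZ[1/q]^Q$, so condition (1) of Proposition \ref{prop:capped} holds.

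To check condition (2) for $X_0=\{a,b\}$, let $T$ be an admissible sequence with sum in $\gen{a,b}$. We may assume that the members $a$ and $b$ do not occur in $T$. The position $\xi$ of $T$ lies in $P_0$, so the numbers $Q\xi_i$ are non-negative integers that are congruent modulo $Q$. Call a sequence of coins with position $e_i/Q$ a \defit{pile} on the $i$-th axis.

If no $v_j$ occurs in $T$, then by Lemma \ref{lemma:coins} the sequence $T$ is a product of piles, with $Q\xi_i$ of them on the $i$-th axis. If some $v_j$ occurs, then $Q\xi_i\ge1$ for all $i$. By admissibility and \eqref{eq:vj}, the capped elements contribute less than $1/Q$ to each coordinate. So, by Lemma \ref{lemma:coins}, we can remove $Q\xi_i-1$ piles on the $i$-th axis, for every $i$. What is left has position $u$, and hence the sum and the cross number of $b$.

In both cases it remains to deal with a collection of piles whose numbers on the different axes are congruent modulo $Q$. Taking one pile from each axis as often as possible, we form sequences with position $u$. The other piles can be grouped, $Q$ at a time, into sequences with positions $e_i$. Each of these sequences has sum $a$ or $b$ and cross number $1/n$. So $T$ reduces to $\{a,b\}$.

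Proposition \ref{prop:capped} now gives a group $K$ with $p^\omega K=H$ that satisfies conditions (1) and (2) of Definition \ref{def:twin}. We determine $H$. The $p$-component of $\ZZ[1/q]^Q/\ker\pi$ is $\gen{a,b}$. Its only other component is its $q$-component $D_q$, which is divisible. As $nz\in\ker\pi$, the image $D_p$ of $\ZZ[1/p]z$ is a divisible $p$-group, and it contains $\pi(z)=b-a$. So $H=\gen{a}+D$ with $D=D_p\oplus D_q$. Finally, $\xi\mapsto|\xi|$ induces a homomorphism
\[
H\to\ZZ[1/q]/n\ZZ[1/q]=\ZZ/n\ZZ
\]
that sends $a$ to $1$ and vanishes on $D$. Hence $H=\gen a\oplus D$.
\end{proof}

\section{Half-factorial Dedekind domains and their class group}\label{section:main}

\subsection{Imposing relations by twins}
Let $C$ be an arbitrary $p$-group and $s\in\NN_0$. Let $\cN$ be the set of powers $n\ge3$ of $p$, and put
\[
L_n=(n^sC)[n]\quad(n\in\cN),\qquad L=\sum_{n\in\cN}L_n .
\]
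For exact twins we only need $s=0$, where $L=C$. The general case is used in Section \ref{section:primary}. Choose a basic subgroup $B=\bigoplus_{i\in I}\gen{b_i}$ of $C$. Thus $B$ is pure in $C$ and $C/B$ is divisible. The subgroup $L$ is large in the sense of Pierce \cite{Pie63}, and the first part of the next lemma is a standard property of large subgroups.

\begin{lemma}\label{lemma:large}
\leavevmode
\begin{enumerate}
\item We have $C=L+B$ and $L\cap B=\bigoplus_i\gen{k_ib_i}$, where $k_i$ divides $\ord(b_i)$ and $k_ib_i\in L_{n_i}$ for some $n_i\in\cN$.
\item Let $A$ be a group, and let $\varphi_n\colon L_n\to A$, $n\in\cN$, be homomorphisms such that $\varphi_n$ and $\varphi_{pn}$ agree on $L_n\cap L_{pn}$. Let $y_i\in A$ satisfy $k_iy_i=\varphi_{n_i}(k_ib_i)$. Then there is a homomorphism $\varphi\colon C\to A$ that extends all the $\varphi_n$ and sends each $b_i$ to $y_i$.
\end{enumerate}
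\end{lemma}
\begin{proof}
(1) Let $g\in C[n]$ with $n\in\cN$, and write $g=b+n^sg'$ with $b\in B$. By purity, $nb=n^{s+1}b'$ for some $b'\in B$. Then $g-(b-n^sb')=n^s(g'+b')$ lies in $L_n$. So $C=L+B$.

Since $C/mC\cong B/mB$ for $m=\ord(b_i)$, the projection $B\to\gen{b_i}$ extends to a homomorphism $\pi_i\colon C\to\gen{b_i}$. We have $\pi_i(L_n)=L_n\cap\gen{b_i}$. The subgroups of $\gen{b_i}$ form a finite chain, so $\pi_i(L)=L_{n_i}\cap\gen{b_i}=\gen{k_ib_i}$ for suitable $n_i$ and $k_i$. This gives the formula for $L\cap B$.

(2) Suppose that $\sum_{n\le m}l_n=0$ with $l_n\in L_n$. If $m$ is the least element of $\cN$, then $l_m=0$. Otherwise $(m/p)l_m=0$, so $l_m\in L_{m/p}\cap L_m$ and we can merge it with $l_{m/p}$. By induction on $m$ we get $\sum\varphi_n(l_n)=0$. Hence the $\varphi_n$ define a homomorphism on $L$. By (1), the group $C$ is obtained from $L$ by adjoining the generators $b_i$, subject only to the relations that identify $k_ib_i$ with the corresponding element of $L$. The claim follows.
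\end{proof}

\begin{proposition}\label{prop:relations}
Let $C$ be a $p$-group and $s\in\NN_0$. Suppose that a twin of order $n$ and depth $s$ is given for every $n\in\cN$. Then there is a realizable torsion group $G'$ such that $|G'|\le\max\{|C|,\aleph_0\}$, the quotient $G'/p^\omega G'$ is $\Sigma$-cyclic, and
\[
p^\omega G'\cong C\oplus E\oplus D,
\]
where $E$ is a $\Sigma$-cyclic $p$-group and $D$ is divisible. If the twins are exact, then $E=0$. If they are $p$-groups, then so is $G'$.
\end{proposition}
\begin{proof}
\emph{Step 1: the blocks.} A \defit{block} is one of the following groups, with a half-factorial generating family from Examples \ref{ex:blocks} and a homomorphism $\lambda$ to $C$.
\begin{enumerate}[label=(\alph*)]
\item The group $\ZZ[1/p]/\ZZ$, with the generators $1/n$, $n\in\cN$, and $\lambda=0$.
\item For each $n\in\cN$ and each $(c_1,\dots,c_n)\in L_n^n$ with $c_1+\dots+c_n=0$, two copies of the group in Examples \ref{ex:blocks}(2), with $\lambda(g_i)=c_i$.
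\item For each $n\in\cN$ and each $c\in L_n\cap L_{pn}$, the group in Examples \ref{ex:blocks}(3), with $\lambda(g)=\lambda(u)=c$ and $\lambda(h)=0$.
\item For each $i\in I$, a cyclic group $\gen{y_i}$ of order $k_in_i$, with the generators $y_i$ and $k_iy_i$, and $\lambda(y_i)=b_i$.
\end{enumerate}
Let $H_0$ be the direct sum of all blocks, $X$ the union of their generating families, and $\lambda\colon H_0\to C$ the resulting homomorphism. The family $X$ is half-factorial. We say that $x\in X$ has \defit{type} $(n,c)$ if $\ord(x)=n\in\cN$ and $\lambda(x)=c\in L_n$. Every member of $X$, except possibly the $y_i$, has a type. By (b), every pair $(n,c)$ with $c\in L_n$ occurs as a type in at least two blocks.

\smallskip
\emph{Step 2: the group $G'$.} Two members $a,b\in X$ of the same type $(n,c)$ that lie in different blocks are independent. For each such pair we glue to $H_0$, along $\gen{a,b}$, a copy $K_{a,b}$ of the twin of order $n$. We write
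\[
p^\omega K_{a,b}=\gen{c_{a,b}}\oplus E_{a,b}\oplus D_{a,b}
\]
as in Definition \ref{def:twin}. For each $x\in X$ we also glue to $H_0$, along $\gen x$, the group $K_x$ given by Proposition \ref{prop:capped} for the family $\{x\}$ in $\gen x$, with $X_0=\{x\}$ and $V=\emptyset$. The resulting group $G'$ is realizable by Lemma \ref{lemma:glue}. It satisfies the cardinality bound, and it is a $p$-group if the twins are.

Let $M\subseteq G'$ be the sum of $H_0$ and all the $p^\omega K_{a,b}$. It is the amalgamated sum of these groups. As $x\in p^\omega K_x$ for all $x\in X$, we have $M\subseteq p^\omega G'$. The quotient $G'/M$ is the direct sum of the groups $K/p^\omega K$, where $K$ runs over all the $K_{a,b}$ and $K_x$. So it is a $\Sigma$-cyclic $p$-group, and $M=p^\omega G'$.

\smallskip
\emph{Step 3: the structure of $M$.} Let $a,b$ be a glued pair of type $(n,c)$, and choose $c'\in C$ with $n^sc'=c$. Since $n^{s+1}c'=0$, there is a homomorphism $p^\omega K_{a,b}\to C$ that sends $c_{a,b}$ to $c'$ and vanishes on $E_{a,b}\oplus D_{a,b}$. It sends both $a$ and $b$ to $c$. Hence $\lambda$ extends to $M$. The extension vanishes on the divisible subgroup $D$ generated by the block (a) and all the $D_{a,b}$. We obtain $\overline\lambda\colon\overline M=M/D\to C$.

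Members of $X$ of the same type have the same image in $\overline M$. If they lie in different blocks, this follows from $a-b\in D_{a,b}$; otherwise we compare both with a member of that type in another block. Let $\varphi_n(c)\in\overline M$ be the common image of the members of type $(n,c)$.

Block (a) gives $\varphi_n(0)=0$. The blocks (b) for the tuples $(c,-c,0,\dots,0)$ and $(c,c',-c-c',0,\dots,0)$ then show that $\varphi_n\colon L_n\to\overline M$ is a homomorphism. The relation $u=g+(p-1)h$ in the blocks (c) shows that $\varphi_n$ and $\varphi_{pn}$ agree on $L_n\cap L_{pn}$. The blocks (d) give $k_iy_i=\varphi_{n_i}(k_ib_i)$ in $\overline M$. By Lemma \ref{lemma:large} we get a homomorphism $\varphi\colon C\to\overline M$. The composite $\overline\lambda\varphi$ fixes $L$ and $B$ pointwise, so it is the identity.

Thus $\overline M\cong C\oplus E$ with $E=\overline M/\varphi(C)$. Now $\varphi(C)$ is exactly the image of $H_0$ in $\overline M$. Therefore
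\[
E\cong M/(H_0+D)\cong\bigoplus_{a,b}\bigl(\ZZ/\ord(a)^s\ZZ\oplus E_{a,b}\bigr).
\]
This is a $\Sigma$-cyclic $p$-group, and it is zero for exact twins. Since $D$ is divisible, $M\cong\overline M\oplus D$.
\end{proof}

\subsection{Class groups with arbitrary Ulm subgroups}
It remains to pass from the Ulm subgroup to the whole group.

\begin{lemma}\label{lemma:split}
Let $G$ be a $p$-group and $G'$ a torsion group such that $G/p^\omega G$ and $G'/p^\omega G'$ are $\Sigma$-cyclic. If $p^\omega G'\cong p^\omega G\oplus A$, then
\[
G'\oplus G/p^\omega G\cong G\oplus S,
\]
where $p^\omega S\cong A$ and $S/p^\omega S$ is $\Sigma$-cyclic.
\end{lemma}
\begin{proof}
Let $\varphi\colon p^\omega G\to p^\omega G'$ and $\psi\colon p^\omega G'\to p^\omega G$ be the inclusion and the projection. Lift a basis of $G/p^\omega G$ to elements $g_i\in G$, and let $m_i$ be the order of $g_i$ modulo $p^\omega G$. Then $\varphi(m_ig_i)=m_ig_i'$ for some $g_i'\in G'$, and $g_i\mapsto g_i'$ extends $\varphi$ to a homomorphism $G\to G'$. In the same way, $\psi$ extends to $G'\to G$.

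The endomorphism $\mathrm{id}-\psi\varphi$ of $G$ vanishes on $p^\omega G$. So it equals $\theta\pi$, where $\pi\colon G\to G/p^\omega G$ is the projection. Hence $(\varphi,\pi)\colon G\to G'\oplus G/p^\omega G$ has the left inverse $(g',h)\mapsto\psi(g')+\theta(h)$. Let $S$ be a complement of its image. Then $p^\omega G'=\varphi(p^\omega G)\oplus p^\omega S$, so $p^\omega S\cong A$. The group $S/p^\omega S$ embeds in $G'/p^\omega G'\oplus G/p^\omega G$, so it is $\Sigma$-cyclic.
\end{proof}

\begin{theorem}\label{thm:realization}
Let $G$ be a torsion group such that $G/G^1$ is $\Sigma$-cyclic. Then there is a direct sum $S$ of finite cyclic and quasi-cyclic groups, with $|S|\le\max\{|G|,\aleph_0\}$, such that $G\oplus S$ is the class group of a half-factorial Dedekind domain.
\end{theorem}
\begin{proof}
Direct sums of realizable groups are realizable, so we may assume that $G$ is a $p$-group. Apply Proposition \ref{prop:relations} to $C=p^\omega G$ and the exact twins of Lemma \ref{lemma:twin}. We get a realizable group $G'$ with $p^\omega G'\cong C\oplus D$, where $D$ is divisible. The group $G'\oplus G/p^\omega G$ is realizable too. By Lemma \ref{lemma:split} it is isomorphic to $G\oplus S$, where $p^\omega S\cong D$ and $S/p^\omega S$ is $\Sigma$-cyclic. Hence $S\cong D\oplus S/p^\omega S$ has the required form. Now apply Theorem \ref{thm:criterion}.
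\end{proof}

\begin{remark}
The summand can be made explicit. For an infinite cardinal $\kappa\ge|G|$, let $U_\kappa$ be the direct sum of $\kappa$ copies of $\QQ/\ZZ\oplus\bigoplus_{m\in\NN}\ZZ/m\ZZ$. Then $U_\kappa$ is realizable and $S\oplus U_\kappa\cong U_\kappa$. So $G\oplus U_\kappa$ is realizable. In particular, $G$ itself is realizable if it has a direct summand isomorphic to $U_\kappa$.
\end{remark}

\begin{corollary}\label{cor:ulm}
For every torsion group $T$ there is a half-factorial Dedekind domain with torsion class group $\mathcal C$ such that $\mathcal C^1\cong T\oplus D$ for a divisible group $D$.
\end{corollary}
\begin{proof}
For a $p$-group $C$, set
\begin{equation}\label{eq:GC}
G(C)=\Bigl(C\oplus\bigoplus_{c\in C,\ k\in\NN}\ZZ z_{c,k}\Bigr)\Big/\gen{p^kz_{c,k}-c\mid c\in C,\ k\in\NN}.
\end{equation}
Then $G(C)/C$ is a $\Sigma$-cyclic $p$-group and $p^\omega G(C)=C$. Apply Theorem \ref{thm:realization} to $\bigoplus_pG(T_p)$.
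\end{proof}

\section{Primary class groups}\label{section:primary}

The twins of Section \ref{section:twin} use a second prime to cut $a$ and $b$ into small coins. Using $p$ itself would make $a$ and $b$ lie in the divisible part. In this section we replace the coins by capped elements that carry a twist, and obtain twins that are $p$-groups.

Let $n\ge3$ be a power of $p$, and put
\[
M=n^3,\qquad R=n^4,\qquad J=n^5,\qquad N=n^7=MR=n^2J .
\]
Note that $J\ge 2R+M+2$. Let $W=\ZZ[1/p]\oplus\ZZ/N\ZZ$. We call the two coordinates of an element of $W$ its \defit{size} and its \defit{twist}. The size of a sequence is the size of its sum. Consider
\[
f=(1,1),\qquad f'=(1,1-M),\qquad w_j=(N^{-j},1)\quad(j\in\NN),\qquad x=Jf .
\]
These elements satisfy
\begin{equation}\label{eq:box}
MN^jw_j=(M,0)=f'+(M-1)f,\qquad Rf=Rf' .
\end{equation}

\begin{lemma}\label{lemma:box}
Let $T$ be a sequence in the elements $f,f',w_1,w_2,\dots$ in which each $w_j$ occurs fewer than $MN^j$ times. If $T$ has size at least $2J$, then it has a subsequence with sum $x$.
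\end{lemma}
\begin{proof}
We first show that if the terms $w_j$ have total size at least $M+2$, then some of them add up to $f$. Let $j$ be the least index that occurs. The copies of $w_j$ have total size less than $M$, so the terms $w_i$ with $i>j$ have total size greater than $2$. Group the latter into packs $w_i^N$, with sum $(N^{1-i},0)$. The terms left over have total size less than $\sum_{i\ge2}N^{1-i}<1$. So the packs have total size greater than $1$, and their sizes are powers of $p$ that are at most $N^{-j}$. By Lemma \ref{lemma:coins}, some packs add up to $(1-N^{-j},0)$. Together with one copy of $w_j$ they give $f$.

Repeating this step, we find more than $2J-M-2\ge J+2R$ disjoint subsequences of $T$, each with sum $f$ or $f'$. We can form $J/R$ disjoint groups, each consisting of $R$ such subsequences with equal sums. As $Rf=Rf'$, their total sum is $Jf$.
\end{proof}

\begin{proposition}\label{prop:ptwin}
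For every power $n\ge3$ of $p$ there is a twin of order $n$ and depth $6$ that is a $p$-group.
\end{proposition}
\begin{proof}
Let $P=W^n$, and denote by $f_i,f_i',w_{j,i},x_i$ the elements $f,f',w_j,x$ in the $i$-th factor. Let $\rho\in P$ have sizes $(0,\dots,0)$ and twists $((1-n)J,J,\dots,J)$. All components of $\rho$ have order $n^2$. Hence
\begin{equation}\label{eq:rho}
\text{every non-zero multiple of $\rho$ has all its components non-zero.}
\end{equation}
Put
\[
\Lambda=\gen{\,\rho,\ n^2x_1,\ nx_i-nx_1\mid i\in[2,n]\,},\qquad H=P/\Lambda .
\]
The element $(N,0)$ of the $i$-th factor equals $Nf_i=Nf_i'=n^2x_i$ and lies in $\Lambda$. So $H$ is a $p$-group. As before, we use representatives in $P$ as positions. Let $a$ and $b$ have the positions $nx_1$ and $x_1+\dots+x_n$. Let $X$ consist of $a$, $b$ and all the $f_i,f_i'$. By \eqref{eq:box}, we may regard $w_{j,i}$ as a capped element with cap $MN^j$ and sequence $f_i'f_i^{M-1}$.

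\smallskip
\emph{Orders and cross numbers.} The size vectors of the elements of $\Lambda$ are the vectors $nJ(c_1,\dots,c_n)$ with $c_i\in\ZZ$ and $n\mid\sum c_i$. It follows that $f_i$ and $f_i'$ have order $N$ in $H$. Clearly $na=nb=0$. The combination $\alpha a+\beta b$ has a representative with size vector $J(n\alpha+\beta,\beta,\dots,\beta)$. If it is zero in $H$, then $n\mid\beta$ and $n\mid\alpha+\beta$. So $a$ and $b$ are independent of order $n$. Consequently the cross number of every sequence is its total size divided by $N$.

\smallskip
\emph{The hypotheses of Proposition \ref{prop:capped}.} The elements $Nw_j$ with $j$ large generate $\ZZ[1/p]\oplus0$, and together with $f$ they generate $W$. This gives condition (1). For condition (2), let $T$ be an admissible sequence with sum in $\gen{a,b}$. We may assume that the members $a$ and $b$ do not occur, so $T=T_1\cdots T_n$ with $T_i$ supported on the $i$-th factor. The position of $T$ has the form
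\[
k_1x_1+\dots+k_nx_n+l\rho,
\]
with integers $l$ and $k_1\equiv\dots\equiv k_n\pmod n$. The size of $T_i$ is $k_iJ$. So $k_i\ge0$, with equality only if $T_i$ is empty. If $k_i\ge1$, then Lemma \ref{lemma:box} lets us remove from $T_i$ a total of $k_i-1$ disjoint subsequences with position $x_i$.

If $l\rho=0$, then the rest of each non-empty $T_i$ also has position $x_i$. If $l\rho\ne0$, then all $k_i\ge1$: otherwise some $T_i$ would be empty and the $i$-th component of $l\rho$ would vanish, contrary to \eqref{eq:rho}. In this case the rests of all the $T_i$ together have position $x_1+\dots+x_n+l\rho$, and hence the sum and the cross number of $b$.

In both cases we are left with subsequences with positions $x_1,\dots,x_n$ whose numbers are congruent modulo $n$. They can be grouped into sequences with position $x_1+\dots+x_n$ or $nx_i$. These have sum $b$ or $a$, and cross number $1/n$. So $T$ reduces to $\{a,b\}$. Proposition \ref{prop:capped} gives a $p$-group $K$ with $p^\omega K=H$ that satisfies conditions (1) and (2) of Definition \ref{def:twin}.

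\smallskip
\emph{The structure of $H$.} The image $D$ of $(\ZZ[1/p]\oplus0)^n$ in $H$ is divisible. Let $t_1,\dots,t_n$ be the standard basis of $(\ZZ/N\ZZ)^n$, and $\delta_i=t_i-t_1$. Then
\[
H/D\cong(\ZZ/N\ZZ)^n\big/\gen{J(\delta_2+\dots+\delta_n),\ nJ\delta_2,\dots,nJ\delta_n}=\gen{t_1}\oplus E,
\]
where $t_1$ has order $N=n^7$ and $E$ is the finite group generated by the $\delta_i$. Both $a$ and $b$ map to $nJt_1=n^6t_1$. Since $D$ is a direct summand of $H$, condition (3) of Definition \ref{def:twin} holds with $s=6$.
\end{proof}

We use two standard facts, where simply presented groups need not be reduced. A $p$-group $S$ is simply presented if and only if $p^\omega S$ and $S/p^\omega S$ are. A $p$-group $S$ with $p^\omega S=0$ is simply presented if and only if it is $\Sigma$-cyclic. See \cite{Nun67} and \cite[Chapter 11]{Fuc15}.

\begin{theorem}\label{thm:primary}
Let $G$ be a $p$-group such that $G/p^\omega G$ is $\Sigma$-cyclic. Then there is a simply presented $p$-group $S$, with $|S|\le\max\{|G|,\aleph_0\}$, such that $G\oplus S$ is the class group of a half-factorial Dedekind domain.
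\end{theorem}
\begin{proof}
By Propositions \ref{prop:relations} and \ref{prop:ptwin}, there is a realizable $p$-group $G'$ such that $G'/p^\omega G'$ is $\Sigma$-cyclic and $p^\omega G'\cong p^\omega G\oplus E\oplus D$, with $E$ $\Sigma$-cyclic and $D$ divisible. By Lemma \ref{lemma:split}, the realizable $p$-group $G'\oplus G/p^\omega G$ is isomorphic to $G\oplus S$, where $p^\omega S\cong E\oplus D$ and $S/p^\omega S$ is $\Sigma$-cyclic. So $S$ is simply presented, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:notsp}
For every $p$-group $C$ there is a half-factorial Dedekind domain whose class group $\mathcal C$ is a $p$-group such that $C$ is a direct summand of $p^\omega\mathcal C$. In particular, there is one whose class group is a $p$-group that is not simply presented.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:primary} to the group $G(C)$ of \eqref{eq:GC}. For the last assertion, let $C$ be the torsion subgroup of $\prod_{k\in\NN}\ZZ/p^k\ZZ$. Then $p^\omega C=0$. Moreover, $C$ is not $\Sigma$-cyclic, because it is uncountable while $C/pC$ is countable. As $C$ embeds in $p^\omega\mathcal C/p^\omega(p^\omega\mathcal C)$, this quotient is not $\Sigma$-cyclic. Hence $\mathcal C$ is not simply presented.
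\end{proof}

\begin{remark}\label{rem:open}
Every twin constructed here has a non-zero divisible subgroup, so none of our class groups is reduced. We do not know whether a reduced realizable $p$-group must be simply presented. Nor do we know whether the hypothesis of Theorems \ref{thm:realization} and \ref{thm:primary} is necessary, that is, whether $G/G^1$ is $\Sigma$-cyclic for every realizable torsion group $G$. If it is, then these two theorems describe exactly the direct summands of realizable torsion groups and of realizable $p$-groups.
\end{remark}

\end{document}
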